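\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pa}{\partial}
\newcommand{\db}{\partial_{\bar z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bs}{\boldsymbol{s}}
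\DeclareMathOperator{\Tr}{Tr}

\title{$\overline\partial$-problems, Miwa shifts and the KP hierarchy:\\ a short proof of the Hirota relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertola, Grava and Orsatti attached a $\tau$-function to a matrix $\overline\partial$-problem through a Malgrange one form, and proved that it satisfies the Hirota bilinear relation of the Kadomtsev--Petviashvili (KP) hierarchy. We give a short, self-contained proof of their theorem. Two applications of the Cauchy--Pompeiu formula produce a quantity that is constant along the curves traced by the Miwa shift. Its constancy is Sato's formula, from which the Hirota relation follows. The argument applies to bounded measurable matrices of any size, with no condition on the trace. We also rederive the identification of the $\tau$-function with the Hilbert--Carleman determinant of an integrable operator.
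\end{abstract}

\section{Introduction}

All the equations of the KP hierarchy are contained in one bilinear relation for its $\tau$-function \cite{DJKM,HB}. In applications, however, a $\tau$-function often arises as the potential of a closed one form built from the solution of a linear problem. This is the case for isomonodromic deformations \cite{JMU} and, more generally, for Riemann--Hilbert problems \cite{Bertola}. The bilinear relation then has to be proved. For problems on a circle, Cafasso and Wu \cite{CW} identified the potential with a Segal--Wilson $\tau$-function by means of Widom's theorems on block Toeplitz determinants.

Bertola, Grava and Orsatti \cite{BGO} replaced the contour by a bounded domain $\D\subset\C$. To the $\overline\partial$-problem
\[
\db\Gamma=\Gamma M,\qquad \Gamma(z)\to\one\quad\text{as } z\to\infty,
\]
with $M$ supported in $\D$, they associated a Malgrange one form and a $\tau$-function,
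\begin{equation}\label{eq:intro}
\omega=-\iint_\D\Tr\big(\Gamma^{-1}\pa_z\Gamma\,\delta M\big)\frac{\dd\bar z\wedge\dd z}{2\pi i},\qquad \delta\log\tau=\omega,
\end{equation}
where $\delta$ is the differential in the parameters. Their main result \cite[Theorem 4.1]{BGO} concerns
\begin{equation}\label{eq:introM}
M=\e^{\xi\sigma_3/2}M_0\,\e^{-\xi\sigma_3/2},\qquad \xi(z,\bt)=\sum_{j\ge1}t_jz^j,\qquad \sigma_3=\mathrm{diag}(1,-1),
\end{equation}
with $M_0$ a traceless $2\times2$ matrix. It states that $\tau(\bt)$ is a KP $\tau$-function.

The difficulty lies in evaluating $\tau$ at the Miwa shifted times $\bt\pm[\zeta^{-1}]$, where $[\zeta^{-1}]=(\zeta^{-j}/j)_{j\ge1}$. In \cite{BGO} the shifted $\overline\partial$-problems are solved by explicit Schlesinger transformations. The solutions are substituted in $\omega$, and the resulting integrals are evaluated in \cite[Appendix B]{BGO}.

The aim of this note is to remove that computation. The velocity of the curve $\zeta\mapsto\bt-[\zeta^{-1}]$ is the vector field
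\[
\nabla=\sum_{j\ge1}\zeta^{-j-1}\pa_{t_j},\qquad\text{and}\qquad \nabla\xi(z,\bt)=\frac1{\zeta-z}-\frac1\zeta .
\]
Since $\nabla\xi$ is a Cauchy kernel, the derivatives of $\log\tau$ and of $\Gamma$ along $\nabla$ can be read off from the Cauchy--Pompeiu formula. They combine into a first order equation whose characteristics are precisely these curves. The material is arranged as follows.
\begin{itemize}
\item In Section~\ref{sec:dbar} we compute the first variation of $\Gamma$. The closedness of $\omega$ is then the symmetry of the Beurling transform.
\item In Section~\ref{sec:KP} we prove the main result, Theorem~\ref{thm:main}. Lemma~\ref{lem:key} and Proposition~\ref{prop:Sato} replace the Schlesinger transformations and the appendix of \cite{BGO}.
\item In Section~\ref{sec:det}, which is not used in that proof, we recover the results of \cite{BGO} on the resolvent and the determinant of an integrable operator.
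\end{itemize}

Several ingredients have classical counterparts. The operator $\pa_\zeta-\nabla$ appears in the construction of $\tau$ from a wave function, see \cite{DJKM} and \cite[Chapter 6]{Dickey}. Formula \eqref{eq:key1} below is a generating form of the residue formula of \cite{JMU}. Its analogue for KdV was obtained in \cite{BDY} in the opposite direction, as a consequence of the bilinear relations. Formula \eqref{eq:nablaGamma} is a diagonal value of the insertion operator of \cite{BBE}. The last step of the proof, from Sato's formula to the Hirota relation, is that of \cite{BGO}, and bilinear identities of this kind go back to the $\overline\partial$-dressing method \cite{CK,BK}. Our contribution is to obtain the two derivatives directly from \eqref{eq:intro} and to integrate them along the Miwa shift. No result from these papers is assumed.

\section{The $\overline\partial$-problem and its $\tau$-function}\label{sec:dbar}

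Let $\D\subset\C$ be compact and let $\dd^2z=\dd\bar z\wedge\dd z/(2i)$ be the area measure. Elements of $L^p(\D)$ may be matrix valued and are extended by zero to $\C$. Derivatives in $z$ and $\bar z$ are taken in the sense of distributions. We use the Cauchy and Beurling transforms
\[
\cC[\varphi](z)=\frac1\pi\iint_\D\frac{\varphi(w)}{z-w}\,\dd^2w,\qquad
\cS[\varphi](z)=-\frac1\pi\lim_{\epsilon\to0}\iint_{|w-z|>\epsilon}\frac{\varphi(w)}{(z-w)^2}\,\dd^2w,
\]
and the following textbook facts \cite[Chapter 4]{AIM}.
\begin{itemize}
\item $\cC$ is bounded from $L^\infty(\D)$ to the bounded continuous functions on $\C$.
\item $\cS$ is bounded on $L^2(\C)$, and the limit defining it exists in $L^2$. Since the kernel is symmetric, $\iint\varphi\,\cS[\psi]\,\dd^2z=\iint\psi\,\cS[\varphi]\,\dd^2z$ for scalar $\varphi,\psi\in L^2$.
\item For $\varphi\in L^2(\D)$ one has $\db\cC[\varphi]=\varphi$ and $\pa_z\cC[\varphi]=\cS[\varphi]$. Hence, by Weyl's lemma and Liouville's theorem, a locally integrable $F$ with $\db F\in L^2(\D)$ and a finite limit at infinity satisfies the Cauchy--Pompeiu formula
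\begin{equation}\label{eq:CP}
F=F(\infty)+\cC[\db F].
\end{equation}
\end{itemize}

\begin{problem}\label{pb}
Given an $r\times r$ matrix $M\in L^\infty(\D)$, find a continuous $r\times r$ matrix $\Gamma$ on $\C$ such that $\db\Gamma=\Gamma M$ and $\Gamma(\infty)=\one$.
\end{problem}

By \eqref{eq:CP} the problem is equivalent to $\Gamma=\one+\cC[\Gamma M]$. Thus a solution is holomorphic outside $\D$, including at infinity, and its gradient is in $L^2$. In particular the product and chain rules apply to it.

\begin{lemma}\label{lem:var}
A solution of Problem~\ref{pb} is invertible and unique. The set of $M$ for which it exists is open in $L^\infty(\D)$. On this set $\Gamma$ (in the uniform norm) and $\pa_z\Gamma$ (in $L^2$) depend holomorphically on $M$, and
\begin{equation}\label{eq:var}
\delta\Gamma\,\Gamma^{-1}=\cC\big[\Gamma\,\delta M\,\Gamma^{-1}\big].
\end{equation}
\end{lemma}

\begin{proof}
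The function $\e^{-\cC[\Tr M]}\det\Gamma$ is entire and tends to $1$, so it equals $1$ and $\Gamma$ is invertible. For any $m\in L^\infty(\D)$, the matrix $Y\Gamma$ solves the problem for $M+m$ if and only if
\[
Y=\one+\cC\big[Y\,\Gamma m\Gamma^{-1}\big].
\]
Taking $m=0$ gives uniqueness. For small $m$ the equation is solved by its Neumann series, which is a convergent power series in $m$ with linear term $\cC[\Gamma m\Gamma^{-1}]$. Finally, $\pa_z\Gamma=\cS[\Gamma M]$.
\end{proof}

\subsection{The Malgrange one form}

Put $A=\Gamma^{-1}\pa_z\Gamma\in L^2(\C)$. Since $M=\Gamma^{-1}\db\Gamma$, we have the zero curvature equation
\begin{equation}\label{eq:zc}
\db A-\pa_zM=[A,M].
\end{equation}
For smooth $\Gamma$ this is the equality of mixed derivatives. The general case follows because the mollifications of $\Gamma$ converge uniformly and their gradients converge in $L^2$. The one form \eqref{eq:intro} reads
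\begin{equation}\label{eq:omega}
\omega=-\frac1\pi\iint_\D\Tr(A\,\delta M)\,\dd^2z .
\end{equation}

\begin{proposition}\label{prop:closed}
The one form $\omega$ is closed.
\end{proposition}

\begin{proof}
Take two constant directions $m_1,m_2\in L^\infty(\D)$ and put $N_k=\Gamma m_k\Gamma^{-1}$. By \eqref{eq:var} the derivative of $\Gamma$ along $m_1$ is $\cC[N_1]\Gamma$, so the derivative of $A$ is $\Gamma^{-1}\cS[N_1]\Gamma$. The derivative of $\omega(m_2)$ along $m_1$ is therefore $-\frac1\pi\iint\Tr(\cS[N_1]N_2)\,\dd^2z$, which is symmetric in $m_1$ and $m_2$.
\end{proof}

Consequently, on any ball of parameters where the problem is solvable, $\delta\log\tau=\omega$ defines a nonvanishing function $\tau=\exp\int\omega$, unique up to a constant factor.

\section{$\tau(\bt)$ as a KP $\tau$-function}\label{sec:KP}

Fix $\rho$ with $\D\subset\{|z|<\rho\}$. The times $\bt=(t_1,t_2,\dots)$ range over the Banach space of complex sequences with $\|\bt\|=\sum_j|t_j|\rho^j<\infty$. For $|\zeta|>\rho$ this space contains $[\zeta^{-1}]$, and $\|[\zeta^{-1}]\|=-\log(1-\rho/|\zeta|)$ tends to zero as $\zeta\to\infty$. Let $M_0\in L^\infty(\D)$ be any $r\times r$ matrix and set
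\begin{equation}\label{eq:Mt}
M(z,\bt)=\e^{\xi(z,\bt)E}M_0(z)\,\e^{-\xi(z,\bt)E},\qquad E=\mathrm{diag}(1,0,\dots,0).
\end{equation}
For $r=2$ this is \eqref{eq:introM}, because $E=(\one+\sigma_3)/2$. We denote by $\U$ the open set of times at which Problem~\ref{pb} has a solution $\Gamma(z,\bt)$. By Section~\ref{sec:dbar}, $\tau(\bt)$ is defined and holomorphic near each point of $\U$.

\subsection{The Hirota bilinear relation}

\begin{theorem}\label{thm:main}
The function $\tau=\exp\int\omega$ associated with \eqref{eq:Mt} is a KP $\tau$-function. Precisely, let $\bt,\bs\in\U$ be such that $\xi(z,\bt-\bs)$ is entire in $z$. Then, for any choice of $\tau$ near $\bt$ and near $\bs$, and for all sufficiently large $R$,
\begin{equation}\label{eq:Hirota}
\oint_{|z|=R}\tau(\bt-[z^{-1}])\,\tau(\bs+[z^{-1}])\,\e^{\xi(z,\bt-\bs)}\,\dd z=0 .
\end{equation}
\end{theorem}

\begin{remark}
For $r=2$ and $\Tr M_0=0$ this is \cite[Theorem 4.1]{BGO}. The reading in which $\xi$ is a formal sum is included. Indeed, the lower bound on $R$ will be locally uniform in $\bt$ and $\bs$, so \eqref{eq:Hirota} can be differentiated any number of times in the $t_j$ and $s_j$ at $\bt=\bs$. The resulting identities are the coefficients of the formal residue relation.
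\end{remark}

For the proof we introduce the function
\[
\gamma=-\cC\big[(M_0)_{11}\big],
\]
which does not depend on the times and vanishes at infinity. We write $\Gamma^{\pm1}_{11}$ for the $(1,1)$ entry of the matrix $\Gamma^{\pm1}$. For $|\zeta|>\rho$, let $\nabla$ be the derivative in the times along the vector $-\pa_\zeta[\zeta^{-1}]=(\zeta^{-2},\zeta^{-3},\dots)$. By \eqref{eq:Mt},
\begin{equation}\label{eq:nablaM}
\nabla M(z)=\Big(\frac1{\zeta-z}-\frac1\zeta\Big)[E,M(z)].
\end{equation}

\begin{lemma}\label{lem:key}
For $\bt\in\U$ and $|\zeta|>\rho$ we have
\begin{align}
\nabla\log\tau&=A_{11}(\zeta)+\gamma'(\zeta),\label{eq:key1}\\
(\pa_\zeta\mp\nabla)\,\Gamma^{\pm1}_{11}(\zeta)&=\pm A_{11}(\zeta)\,\Gamma^{\pm1}_{11}(\zeta).\label{eq:key2}
\end{align}
\end{lemma}

\begin{proof}
Let $\Phi=A_{11}+\pa_z\gamma$. Since $\db\gamma=-M_{11}$, the $(1,1)$ entry of \eqref{eq:zc} gives
\[
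\db\Phi=[A,M]_{11}=-\Tr\big(A[E,M]\big).
\]
Thus $\Phi=\cC[\db\Phi]$ by \eqref{eq:CP}. Moreover $\iint\db\Phi\,\dd^2z=0$, because $\Phi=O(z^{-2})$ at infinity. Substituting \eqref{eq:nablaM} in \eqref{eq:omega} we obtain
\[
\nabla\log\tau=\frac1\pi\iint_\D\Big(\frac1{\zeta-z}-\frac1\zeta\Big)\db\Phi\;\dd^2z=\Phi(\zeta),
\]
which is \eqref{eq:key1}.

Next let $P=\Gamma E\Gamma^{-1}$. Then $\db P=-\Gamma[E,M]\Gamma^{-1}$, and $P=E+\cC[\db P]$ by \eqref{eq:CP}. Substituting \eqref{eq:nablaM} in \eqref{eq:var} and evaluating at the point $\zeta$, we obtain
\begin{equation}\label{eq:nablaGamma}
\nabla\Gamma(\zeta)\,\Gamma^{-1}(\zeta)=-\frac1\pi\iint_\D\Big(\frac1{\zeta-z}-\frac1\zeta\Big)\frac{\db P}{\zeta-z}\;\dd^2z=P'(\zeta)+\frac{P(\zeta)-E}{\zeta}.
\end{equation}
Since $P'=\Gamma[A,E]\Gamma^{-1}$, this says that, at the point $\zeta$,
\[
\nabla\Gamma=\Gamma'E-\Gamma EA+\frac{[\Gamma,E]}{\zeta},\qquad
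\nabla\Gamma^{-1}=-E(\Gamma^{-1})'-AE\Gamma^{-1}+\frac{[\Gamma^{-1},E]}{\zeta}.
\]
Commutators with $E$ have zero diagonal, so the $(1,1)$ entries of these two equations are \eqref{eq:key2}.
\end{proof}

\begin{proposition}[Sato's formula]\label{prop:Sato}
For $\bt\in\U$ and $|\zeta|$ sufficiently large, locally uniformly in $\bt$,
\begin{equation}\label{eq:Sato}
\tau(\bt\mp[\zeta^{-1}])=\tau(\bt)\,\e^{\pm\gamma(\zeta)}\,\Gamma^{\pm1}_{11}(\zeta,\bt).
\end{equation}
\end{proposition}

\begin{proof}
Call $F_\pm(\zeta,\bt)$ the right hand side. By Lemma~\ref{lem:key},
\[
(\pa_\zeta\mp\nabla)F_\pm=\big(\mp(A_{11}+\gamma')\pm\gamma'\pm A_{11}\big)F_\pm=0 .
\]
By the chain rule, the function
\[
\eta\longmapsto F_\pm\big(\eta,\ \bt\mp[\zeta^{-1}]\pm[\eta^{-1}]\big),\qquad |\eta|\ge|\zeta|,
\]
is therefore constant. Here $|\zeta|$ is taken so large that the shifted times stay in a ball of $\U$ on which $\tau$ is defined. The value at $\eta=\zeta$ is $F_\pm(\zeta,\bt)$. The limit as $\eta\to\infty$ is $\tau(\bt\mp[\zeta^{-1}])$, because $\gamma\to0$ and $\Gamma\to\one$ locally uniformly in the times.
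\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\xi=\xi(z,\bt-\bs)$. By \eqref{eq:Mt} we have $M(z,\bt)\,\e^{\xi E}=\e^{\xi E}M(z,\bs)$. Hence $H=\Gamma(z,\bt)\,\e^{\xi E}\,\Gamma^{-1}(z,\bs)$ satisfies $\db H=0$ and is entire. Its $(1,1)$ entry is
\[
H_{11}=\Gamma_{11}(z,\bt)\,\Gamma^{-1}_{11}(z,\bs)\,\e^{\xi}+\sum_{k\ge2}\Gamma_{1k}(z,\bt)\,(\Gamma^{-1})_{k1}(z,\bs).
\]
The last sum is holomorphic for $|z|>\rho$ and is $O(z^{-2})$. So both $H_{11}$ and this sum have zero integral over $|z|=R>\rho$, and the same must hold for the remaining term. For large $R$, \eqref{eq:Sato} shows that this term is the integrand of \eqref{eq:Hirota} divided by $\tau(\bt)\tau(\bs)$, since the factors $\e^{\pm\gamma}$ cancel.
\end{proof}

\section{Integrable operators and the Hilbert--Carleman determinant}\label{sec:det}

The same tools give the two results of \cite{BGO} that extend the theory of integrable operators \cite{IIKS} to domains. Let $f,g\in L^\infty(\D)$ be $r\times n$ matrices and put $M=\pi fg^T$. On $L^2(\D)\otimes\C^n$ consider
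\[
\cK=\pi f^T\cC g,\qquad\text{with kernel}\qquad K(z,w)=\frac{f^T(z)g(w)}{z-w}.
\]
This operator is compact, because its kernel is weakly singular.

\begin{theorem}[{\cite[Theorem 2.3]{BGO}}]\label{thm:res}
Problem~\ref{pb} is solvable if and only if $\id-\cK$ is invertible. In that case $\cR=(\id-\cK)^{-1}-\id$ has the kernel
\[
R(z,w)=\frac{f^T(z)\Gamma^T(z)\,\Gamma^T(w)^{-1}g(w)}{z-w}.
\]
\end{theorem}

\begin{proof}
Suppose that $\Gamma$ exists and put $\mathcal G=\Gamma^T\cC\,(\Gamma^T)^{-1}$. Then $\db\mathcal G\varphi=\varphi+M^T\mathcal G\varphi$, so $\mathcal G=\cC+\cC M^T\mathcal G$ by \eqref{eq:CP}. Hence $\cR:=\pi f^T\mathcal Gg$ satisfies $\cR=\cK+\cK\cR$, that is, $(\id-\cK)(\id+\cR)=\id$. As $\cK$ is compact, this right inverse is an inverse.

Conversely, suppose that $\id-\cK$ is invertible. Put $V=(\id-\cK)^{-1}f^T$ and $\Gamma^T=\one+\pi\,\cC[gV]$. Then $f^T\Gamma^T=f^T+\cK V=V$, which gives $\Gamma=\one+\cC[\Gamma M]$. Since $1/z\in L^{4/3}_{\rm loc}$, the transform $\cC$ maps $L^2(\D)$ to $L^4(\D)$ and $L^4(\D)$ to continuous functions. So $\Gamma$ is continuous and solves the problem.
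\end{proof}

For a Hilbert--Schmidt operator $\cK$ one sets $\det_2(\id-\cK)=\det\big((\id-\cK)\e^{\cK}\big)$. Where $\id-\cK$ is invertible, Jacobi's formula reads $\delta\log\det_2(\id-\cK)=-\Tr(\cR\,\delta\cK)$, see \cite{GGK}.

\begin{proposition}[{\cite[Proposition 3.2]{BGO}}]\label{prop:det}
Let $f$ and $g$ depend smoothly on parameters in $L^\infty(\D)$, and let $\cK$ do so in the Hilbert--Schmidt norm. Then $\delta\log\det_2(\id-\cK)=\omega$ wherever $\id-\cK$ is invertible.
\end{proposition}

\begin{proof}
The operators $\cR$ and $\delta\cK$ are Hilbert--Schmidt. So $-\Tr(\cR\,\delta\cK)$ is the absolutely convergent integral over $\D\times\D$ of $-\Tr\big(R(z,w)\,\delta K(w,z)\big)$. After transposition this integrand equals
\[
\frac{\Tr\big[(M\Gamma^{-1})(w)\,(\Gamma f\,\delta g^T)(z)\big]+\Tr\big[(\delta f\,g^T\Gamma^{-1})(w)\,(\Gamma M)(z)\big]}{\pi(z-w)^2}.
\]
Restrict to $|z-w|>\epsilon$, integrate the first term in $w$ and the second in $z$, and let $\epsilon\to0$. By \eqref{eq:CP} we have $\cS[M\Gamma^{-1}]=-\pa_z\Gamma^{-1}$ and $\cS[\Gamma M]=\pa_z\Gamma$. The result is therefore
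\[
-\iint_\D\Tr\big(A\,(f\,\delta g^T+\delta f\,g^T)\big)\,\dd^2z=\omega. \qedhere
\]
\end{proof}

\begin{remark}
The hypotheses hold when $f$ and $g$ are smooth in $z$ and in the parameters and $f^Tg\equiv0$, as in \cite{BGO}. Indeed $K(z,w)=(f(z)-f(w))^Tg(w)/(z-w)$ is then bounded, together with its derivatives in the parameters. In particular one may take $f=\e^{\xi E}f_0$ and $g=\e^{-\xi E}g_0$, with $f_0,g_0$ smooth and $f_0^Tg_0\equiv0$. Then $\tau(\bt)=\det_2(\id-\cK)$ on $\U$, and this determinant satisfies \eqref{eq:Hirota}.
\end{remark}

\section{Conclusions}

The KP property of the $\tau$-function rests on the single equation $(\pa_\zeta\mp\nabla)F_\pm=0$. It holds because the same quantity $(\Gamma^{-1}\pa_z\Gamma)_{11}$ occurs in both formulas of Lemma~\ref{lem:key}. Neither $\Gamma$ nor $\omega$ has to be computed at the shifted times.

No smoothness of $M_0$ was used, so Theorem~\ref{thm:main} also covers the data with characteristic functions that occur in the application to the nonlinear Schr\"odinger hierarchy in \cite{BGO}. The derivation of the Lax pair for that hierarchy in \cite[Appendix A]{BGO} is independent of the matters treated here, and we have not revisited it.

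\end{document}
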